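\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\bfk}{{\bf k}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newcommand{\calz}{\mathcal{Z}}

\begin{document}

\title[Novikov bialgebras on simple Novikov algebras]{Classification of Novikov bialgebras on simple Novikov algebras via a Belavin-Drinfeld type theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

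\subjclass[2020]{17B62, 17B38, 17B69, 17D25, 16T10, 13N15}
\keywords{Novikov algebra, Novikov bialgebra, Lie conformal bialgebra, Yang-Baxter equation, differential field, elliptic function}

\begin{abstract}
Over an algebraically closed field of characteristic zero, we determine all Novikov bialgebra structures on all simple Novikov algebras, with no finiteness assumption. Apart from explicit abelian structures, which vanish in the central simple case, they exist only on four families of algebras of vector fields on a punctured projective line, and there they are unique up to a scalar. We also determine all Lie conformal bialgebra structures on the corresponding Lie conformal algebras and on $gc_1$. The key step is an analog of the Belavin-Drinfeld theorem: up to equivalence, the Novikov Yang-Baxter equation with spectral parameters has exactly four nonzero antisymmetric meromorphic solutions. Two are rational, one is trigonometric and one is elliptic. The construction of Novikov bialgebras from differential antisymmetric infinitesimal bialgebras yields the two rational families, and neither of the other two.
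\end{abstract}

\maketitle
\tableofcontents
\allowdisplaybreaks

\section{Introduction}

Novikov algebras encode a class of Hamiltonian operators~\cite{GD}, the linear Poisson brackets of hydrodynamic type~\cite{BN}, and a class of Lie conformal algebras~\cite{X1}. The basic examples, due to S.~Gelfand~\cite{GD} for $\xi=0$ and to Xu~\cite{X2} in general, are given by
\[
a\circ b:=a\,(d(b)+\xi b)
\]
on a commutative algebra with a derivation $d$ and a fixed element $\xi$.

Hong, Bai and Guo introduced Novikov bialgebras as a source of infinite-dimensional Lie bialgebras~\cite{HBG1} and of Lie conformal bialgebras~\cite{HBG2}. In~\cite{HBG3} they lifted Gelfand's construction to bialgebras. A commutative and cocommutative differential antisymmetric infinitesimal (ASI) bialgebra gives a family of triples $(A,\circ_q,\Delta_q)$, and the member with $q=-\frac12$ is always a Novikov bialgebra. These constructions leave three questions open. Which Novikov algebras carry a bialgebra structure, and how many? Do all of these come from differential ASI bialgebras? Do they account for all bialgebra structures on the corresponding Lie conformal algebras?

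For simple Lie algebras, the model for such a classification is the work of Belavin and Drinfeld~\cite{BD}. It has been continued for current algebras~\cite{MSZ,AMSZ} and for power series over other finite-dimensional algebras~\cite{Ab}. In characteristic zero, a finite-dimensional simple Novikov algebra is a field~\cite{Ze}. The problem therefore concerns the infinite-dimensional simple Novikov algebras, which are abundant~\cite{Os,X3}. To our knowledge, the bialgebra structures on them have not been classified before. In this paper we answer the three questions for all of them.

The answer is governed by the following table.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c}
\text{type }X & P & \eta & \rho\\ \hline
\text{I (rational)} & 1 & 0 & 1/(z_1-z_2)\\
\text{II (rational)} & z & 1/3 & 1/(z_1-z_2)\\
\text{III (elliptic)} & z^2-z & (2z-1)/3 & 1/(z_1-z_2)\\
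\text{IV (trigonometric)} & z & 0 & (z_1+z_2)/(z_1-z_2)
\end{array}
\end{equation}
Put $\nabla:=P\partial_z+\eta$. For any subset $S\subseteq\bfk$ containing the zeros of $P$, let $A^X_S$ be the ring $A_S:=\bfk[z,(z-s)^{-1}\mid s\in S]$ equipped with
\begin{equation}\label{eq:model}
a\circ b:=a\nabla b,\qquad
\Delta_\rho(a):=\big(a(z_1)\nabla_1+a(z_2)\nabla_2+(\nabla a)(z_2)\big)\rho .
\end{equation}
We prove that \emph{a central simple Novikov algebra has a nonzero Novikov bialgebra structure if and only if it is isomorphic to some $A^X_S$, and then the structure is a scalar multiple of $\Delta_\rho$}. Without centrality, the only further structures are the obvious ones supported on the right annihilator. Up to such abelian terms, the same list gives all Lie conformal bialgebra structures, of any degree in $\partial$ (see Theorem~\ref{thm:main}). The proof follows the diagram
\[
\xymatrix@C=1.6cm{
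\txt{\scriptsize Lie conformal\\ \scriptsize bialgebras}\ar[r]^-{\rm Prop.~\ref{pro:cob}} &
\txt{\scriptsize solutions of the\\ \scriptsize conformal classical\\ \scriptsize Yang-Baxter equation}\ar[r]^-{\rm Prop.~\ref{pro:red}} &
\txt{\scriptsize solutions of\\ \scriptsize the Novikov\\ \scriptsize Yang-Baxter equation}\ar[r]^-{\rm Thm.~\ref{thm:field}} &
\txt{\scriptsize types\\ \scriptsize I--IV}}
\]

The last arrow rests on an analog of the Belavin-Drinfeld theorem. For the product $a\circ b=ab'$, the Novikov Yang-Baxter equation is a functional equation for a function $r(x,y)$. Up to a scalar and an affine change of the variable, its nonzero antisymmetric meromorphic solutions are
\begin{equation}\label{eq:four}
\frac1{x-y},\qquad \frac{xy}{x^3-y^3},\qquad
\frac{\wp(x)\wp(y)}{\wp'(x)-\wp'(y)},\qquad \coth(x-y),
\end{equation}
where $\wp'^2=4\wp^3-1$ (see Corollary~\ref{cor:mero}). In contrast with the Lie case, only one elliptic curve occurs.

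We give two applications. First, the construction of~\cite{HBG3} produces types I and II, the latter only at $q=-\frac12$, and never types III or IV (see Theorem~\ref{thm:asi}). Second, the general Lie conformal algebra $gc_1$ has only one bialgebra structure up to a scalar and an abelian term (see Theorem~\ref{thm:gc}).

The paper is organized as follows. In Section~\ref{s:r}, we embed a simple Novikov algebra into a differential field and show that every bialgebra structure is the coboundary of an $r$-matrix with poles. In Section~\ref{s:ybe}, we solve the Yang-Baxter equations. In Section~\ref{s:class}, we obtain the classification and its applications.

\smallskip
\noindent{\bf Notations.}
The base field $\bfk$ is algebraically closed of characteristic $0$. Vector spaces may have any dimension, tensor products are algebraic, and $\tau$ is the flip. For a field $K\supseteq\bfk$, the ring $K^{\ot n}$ is a domain, and $K^{(n)}$ denotes its field of fractions. Subscripts indicate tensor factors. Thus $f_1=f\ot1$, an operator $T_i$ acts on the $i$-th factor, and $s_{ij}$ is $s\in K^{(2)}$ placed in the factors $i,j$. By linear disjointness, an element of $K^{(3)}$ of both forms $s_{ji}$ and $\tilde s_{li}$, with $i,j,l$ distinct, equals $f_i$ for some $f\in K$. We write $L_ab=a\circ b=R_ba$ and $L^\star_a=L_a+R_a$.

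\section{Bialgebra structures via $r$-matrices over differential fields}\label{s:r}

In this section, we attach a differential field to each simple Novikov algebra of dimension greater than one. We then express every bialgebra structure by an $r$-matrix over this field.

\subsection{Simple Novikov algebras and differential fields}
A {\bf Novikov algebra} $(A,\circ)$ is defined by the identities
\[
(a\circ b)\circ c-a\circ(b\circ c)=(b\circ a)\circ c-b\circ(a\circ c),\qquad (a\circ b)\circ c=(a\circ c)\circ b.
\]
It is {\bf simple} if $A\circ A\ne0$ and its only ideals are $0$ and $A$. It is {\bf central} if its centroid is $\bfk$.

Let $R\subseteq\mathrm{End}(A)$ be the unital algebra generated by the operators $R_b$, and let $R^+$ be the ideal that they generate. By the second identity, $R$ is commutative and $L_{fa}=fL_a$ for $f\in R$. By the first, $[L_a,R_c]=R_{a\circ c}-R_cR_a$. Hence $D_a:=[L_a,\cdot\,]$ is a derivation of $R$ preserving $R^+$, and
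\begin{equation}\label{eq:D}
D_{fa}=fD_a,\qquad D_a(f)b=D_b(f)a,\qquad R_{fb}=fR_b+D_b(f),\qquad a,b\in A,\ f\in R.
\end{equation}
Indeed, the middle equality is the first Novikov identity when $f=R_c$, and it extends to $R$ by the Leibniz rule. The last one follows from it and from $a\circ(fb)=f(a\circ b)+D_a(f)b$. We call an ideal of $R$ {\bf stable} if it is preserved by all $D_a$.

\begin{defi}
A Novikov algebra $A$ is {\bf integral} if $R$ is a domain, $R\neq\bfk$, and $A$ is a torsion-free $R$-module of rank one.
\end{defi}

The use of $R$ as a differential algebra follows~\cite{ZZ}, where finite-dimensional algebras in positive characteristic are treated. The non-nilpotency argument below is in the spirit of Posner~\cite{Po}.

\begin{lem}\label{lem:simple}
A simple Novikov algebra $A$ with $\dim A>1$ is integral, and every nonzero stable ideal of $R$ contains $R^+$.
\end{lem}

\begin{proof}
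If $I\ne0$ is stable, then $IA$ is a nonzero ideal of $A$. So $IA=A$, and the last equality in Eq.~\eqref{eq:D} gives $R^+\subseteq I$.

Suppose that $R^+$ is nil. Take $0\ne f\in R^+$ and let $I$ be the stable ideal generated by $f$. The stable ideal $R^+I$ is nonzero because $R^+IA=A$, so it contains $f$. Thus $f=Tf$ for a finite sum $T=\sum g_i\theta_i$, where $g_i\in R^+$ and the $\theta_i$ are words of length at most $N$ in finitely many $D_a$. Each term in the expansion of $T^nf$ contains $n$ factors $\theta(g_i)$ whose words $\theta$ have total length at most $nN$. At least $n/2$ of these words have length at most $2N$. There are finitely many such elements $\theta(g_i)$, so they generate a nilpotent ideal. Hence $f=T^nf=0$ for large $n$, a contradiction.

Therefore some minimal prime of $R$ does not contain $R^+$. Minimal primes of a $\mathbb Q$-algebra are preserved by derivations. So this prime is zero and $R$ is a domain.

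If all $D_a$ vanish, then $A$ is associative. The ideal $\{e\mid A\circ e=0\}$ is zero and contains all commutators. So $A$ is a field and $R\cong A$. Otherwise take $g=D_a(f)\ne0$. Then $R\ne\bfk$, and $gA\subseteq Ra$ by Eq.~\eqref{eq:D}. As $R$ acts faithfully, $a$ is not a torsion element. The torsion submodule is an ideal of $A$, since $hb=0$ implies $h^2(c\circ b)=0$. Hence it is zero, and $A$ has rank one.
\end{proof}

Let $A$ be integral and let $K$ be the field of fractions of $R$. A choice of $0\ne e\in A$ identifies $K\ot_RA$ with $K$. Put $d:=D_e$ and $\xi:=R_e$. By Eq.~\eqref{eq:D}, $A$ becomes an $R$-submodule of $K$ with
\[
a\circ b=a\nabla b,\qquad \nabla:=d+\xi,\qquad D_a=a\,d,\qquad \dot a:=\nabla a=R_a .
\]
Since $R\ne\bfk$, some $\dot a$ is not in $\bfk$, and then $\dot a_1\ne\dot a_2$. We set
\[
Z:=\{a\in A\mid A\circ a=0\}=A\cap\ker\nabla .
\]
Replacing the basis vector $e$ by $ge$, with $g\in K^\times$, is called the {\bf rescaling by $g$}. It replaces $a$ by $a/g$, the operator $\nabla$ by $b\mapsto\nabla(gb)$, and a tensor $r\in K^{(2)}$ by $r/(g_1g_2)$. It does not change the function $\dot a$ or the derivation $D_a$. All the equations below are compatible with rescaling.

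\subsection{Novikov bialgebras and Lie conformal bialgebras}

\begin{defi}\cite{HBG1}
A {\bf Novikov bialgebra structure} on $(A,\circ)$ is a linear map $\Delta:A\to A\ot A$ whose transpose makes $A^*$ a Novikov algebra and such that, for $a,b\in A$,
\begin{align}
\Delta(a\circ b)&=(R_b)_1\Delta(a)+(L^\star_a)_2(\Delta+\tau\Delta)(b),\label{eq:b1}\\
(L^\star_a)_1\Delta(b)-(L^\star_a)_2\tau\Delta(b)&=(L^\star_b)_1\Delta(a)-(L^\star_b)_2\tau\Delta(a),\label{eq:b2}\\
\big((R_a)_2-(R_a)_1\big)(\Delta+\tau\Delta)(b)&=\big((R_b)_2-(R_b)_1\big)(\Delta+\tau\Delta)(a).\label{eq:b3}
\end{align}
\end{defi}

The Lie conformal algebra of $A$ is $\mathcal L(A):=\bfk[\partial]\ot A$ with $[a_\la b]=\la\,a\circ b+(\la+\partial)\,b\circ a$~\cite{X1}. We identify $\mathcal L(A)^{\ot2}$ with $(A\ot A)[\alpha,\beta]$, where $\alpha=-\partial\ot1$ and $\beta=-1\ot\partial$. The adjoint action is
\[
(a_\la w)(\alpha,\beta)=\big(\la L_a-(\alpha-\la)R_a\big)_1w(\alpha-\la,\beta)+\big(\la L_a-(\beta-\la)R_a\big)_2w(\alpha,\beta-\la).
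\]
In these terms, the definition of Liberati reads as follows.

\begin{defi}\cite{Li}
A {\bf Lie conformal bialgebra structure} on $\mathcal L(A)$ is a linear map $\delta:A\to(A\ot A)[\alpha,\beta]$ such that $\delta(a)(\alpha,\beta)=-\tau\delta(a)(\beta,\alpha)$ and
\begin{gather}
\la\,\delta(a\circ b)-\mu\,\delta(b\circ a)=a_\la\delta(b)-b_\mu\delta(a),\qquad \mu:=\alpha+\beta-\la,\label{eq:coc}\\
J(a):=\cyc\big(\id\ot\delta(\cdot)(\la_2,\la_3)\big)\,\delta(a)(\la_1,\la_2+\la_3)=0.\label{eq:coj}
\end{gather}
Cyclic sums permute the tensor factors and the $\la_i$ simultaneously.
\end{defi}

\begin{pro}\label{pro:corr}\cite{HBG2}
A linear map $\Delta:A\to A\ot A$ is a Novikov bialgebra structure if and only if $\alpha\Delta-\beta\tau\Delta$ is a Lie conformal bialgebra structure on $\mathcal L(A)$.
\end{pro}

This holds in any dimension. Indeed, Eq.~\eqref{eq:coc} is then a quadratic form on the space $\la+\mu=\alpha+\beta$. It vanishes if and only if it vanishes on the six lines where two of $\la,\mu,\alpha,\beta$ are zero. The line $\alpha=\beta=0$ gives Eq.~\eqref{eq:b2}, the line $\la=\mu=0$ gives Eq.~\eqref{eq:b3}, and the other four give Eq.~\eqref{eq:b1}. Pairing Eq.~\eqref{eq:coj} with three functionals gives the Jacobi identity of $\mathcal L(A^*)$, which means that $A^*$ is a Novikov algebra~\cite{X1}.

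\subsection{Construction of the $r$-matrix}
Let $K\supseteq\bfk$ be a field with an operator $\nabla=d+\xi\neq0$, where $d$ is a $\bfk$-derivation and $\xi\in K$. An {\bf $r$-matrix} is a finite sum
\[
r(\la)=\sum_{n\ge-1}r^{[n]}\la^n,\qquad r^{[n]}\in K^{(2)},\qquad \tau r(\la)=-r(-\la).
\]
Its coboundary is
\begin{equation}\label{eq:dr}
\delta_r(a):=\big((\alpha+\beta)a_1\nabla_1+\beta\dot a_1\big)r(-\beta)+\big((\alpha+\beta)a_2\nabla_2+\alpha\dot a_2\big)r(\alpha)\in K^{(2)}[\alpha^{\pm1},\beta^{\pm1}].
\end{equation}
The {\bf conformal classical Yang-Baxter equation (CCYBE)} is
\[
C(r):=\sum_{(i,j,l)\in S_3}\mathrm{sgn}(i,j,l)\,\la_l\,r_{li}(\la_l)\,\nabla_ir_{ji}(\la_j)=0,\qquad \la_1+\la_2+\la_3=0.
\]
Suppose that $r$ does not depend on $\la$. Then $\delta_r=\alpha\Delta_r-\beta\tau\Delta_r$ with
\[
\Delta_r(a):=(a_1\nabla_1+a_2\nabla_2+\dot a_2)r .
\]
Moreover $C(r)=-\la_1N(r)+\la_2(\tau\ot\id)N(r)$, where
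\[
N(r):=r_{13}\nabla_3r_{23}+r_{12}\nabla_2r_{23}+r_{23}\nabla_2r_{12}+r_{13}\nabla_1r_{12}.
\]
So in this case the CCYBE is the {\bf Novikov Yang-Baxter equation (NYBE)} $N(r)=0$ of~\cite{HBG1}.

The next lemma is the usual computation for coboundary Lie bialgebras, arranged so that poles are allowed.

\begin{lem}\label{lem:cob}
Let $A\subseteq K$ be an integral Novikov algebra and let $r$ be an $r$-matrix. Then $\delta_r$ is antisymmetric and satisfies Eq.~\eqref{eq:coc}. If $\delta_r(A)\subseteq(A\ot A)[\alpha,\beta]$, then Eq.~\eqref{eq:coj} holds if and only if $C(r)=0$.
\end{lem}

\begin{proof}
Antisymmetry is clear. Adjoin a transcendental element $h$ with $d(h)=-\xi h$ and rescale by it, so that $\nabla=d$. Let $\Gamma=\bigoplus_{i=1}^3\mathbb Z\la_i$. Consider finite sums of symbols $e^{\gamma\cdot t}=e^{\gamma_1t_1+\gamma_2t_2+\gamma_3t_3}$, $\gamma\in\Gamma^3$, with coefficients in $K^{(3)}(\la_1,\la_2,\la_3)$. They form a Poisson algebra with
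\[
\{f,g\}=\sum_i\big(\partial_{t_i}f\cdot d_ig-d_if\cdot\partial_{t_i}g\big).
\]
For a finite set $\Phi=-\Phi\subset\Gamma\setminus\{0\}$ and $\nu\in\Gamma$, put
\[
\hat r_{ij}:=\sum_{\gamma\in\Phi}r_{ij}(\gamma)e^{\gamma(t_i-t_j)}=-\hat r_{ji},\qquad \hat a_\nu:=\sum_ia_ie^{\nu t_i}.
\]
Only finitely many arguments of $r$ occur below, and none is zero. We take $\Phi$ to contain them all.

The coefficient of $e^{\alpha t_1+\beta t_2}$ in $\{\hat a_{\alpha+\beta},\hat r_{12}\}$ is $\delta_r(a)(\alpha,\beta)$. Taking $(\alpha,\beta,\la)=(\la_1,\la_2,\la_3)$, we see that Eq.~\eqref{eq:coc} is a coefficient of the Jacobi identity for $\hat a_\la,\hat b_\mu,\hat r_{12}$. Likewise, for $\nu=\la_1+\la_2+\la_3$, the element $J(a)$ is the coefficient of $e^{\la_1t_1+\la_2t_2+\la_3t_3}$ in
\[
\cyc\{\{\hat a_\nu,\hat r_{12}+\hat r_{13}\},\hat r_{23}\}=\Big\{\hat a_\nu,\cyc\{\hat r_{12},\hat r_{23}\}\Big\}.
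\]
The relevant coefficients of the inner sum are values of $C(r)$. Therefore
\[
J(a)=\sum_i\big(\nu a_i\nabla_i-(\la_i-\nu)\dot a_i\big)\,C(r)\big|_{\la_i\mapsto\la_i-\nu}.
\]
So $C(r)=0$ implies $J=0$. Conversely, at $\nu=0$ we get $J(a)=-(\sum_i\la_i\dot a_i)C(r)$, and the first factor is nonzero when $\dot a\notin\bfk$.
\end{proof}

\begin{defi}
An element $s\in K^{(2)}$ is {\bf flat} if $\nabla_1s=\nabla_2s=0$. It is {\bf tame} if $(f_1-f_2)s\in K\ot K$ for all $f\in K$.
\end{defi}

\begin{lem}\label{lem:tame}
Let $s\in K^{(2)}$ be tame.
\begin{enumerate}
\item\label{it:t1} If $K$ has transcendence degree at least two, then $s\in K\ot K$.
\item\label{it:t2} If $s$ is flat, then $s\in\ker\nabla\ot\ker\nabla$.
\item\label{it:t3} If $s=1/(z_1-z_2)$ or $s=(z_1+z_2)/(z_1-z_2)$ with $z\in K\setminus\bfk$, then $K=\bfk(z)$.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{it:t1} Let $f,g$ be algebraically independent. The ring $K\ot K$ is a flat module over $\bfk[f_1,g_1,f_2,g_2]$, so $g_1-g_2$ is not a zero divisor modulo $f_1-f_2$. For $u=(f_1-f_2)s$, the product $(g_1-g_2)u$ is divisible by $f_1-f_2$ in $K\ot K$. Hence so is $u$.

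\eqref{it:t2} If $d=0$, then $\xi\neq0$ and $s=0$. Otherwise choose $f$ with $d(f)\ne0$. Then $d(f)_1s=\nabla_1((f_1-f_2)s)\in K\ot K$. So $s\in K\ot K$, and the claim follows.

\eqref{it:t3} The numerator of $s$ is invertible in $(K\ot K)/(z_1-z_2)=K\ot_{\bfk(z)}K$. Hence $f_1=f_2$ in this ring for all $f\in K$, which forces $K=\bfk(z)$.
\end{proof}

\begin{pro}\label{pro:cob}
Let $A$ be integral and let $\delta$ be a Lie conformal bialgebra structure on $\mathcal L(A)$. Then $\delta=\delta_r$ for a unique $r$-matrix $r$, and $r$ solves the CCYBE. All coefficients $r^{[n]}$ are tame, $r^{[-1]}$ is flat, and every flat coefficient lies in $Z\ot Z$.
\end{pro}

\begin{proof}
Fix $a\in A$ with $\dot a\notin\bfk$. By Eq.~\eqref{eq:dr}, the only candidate for $r$ is given by
\begin{equation}\label{eq:defr}
\delta(a)(\alpha,-\alpha)=\alpha(\dot a_2-\dot a_1)r(\alpha).
\end{equation}
This $r$ is an $r$-matrix by the antisymmetry of $\delta$. The map $E:=\delta-\delta_r$ satisfies Eq.~\eqref{eq:coc}, and $E(a)(\alpha,-\alpha)=0$. Put $\la=0$ in that equation. The term $b_\mu E(a)$ then involves only $E(a)(-\beta,\beta)$ and $E(a)(\alpha,-\alpha)$, so it vanishes. We obtain
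\[
(\alpha+\beta)E(b\circ a)=(\alpha\dot a_1+\beta\dot a_2)E(b),\qquad b\in A.
\]
By iteration, $(\alpha+\beta)^n$ divides $(\alpha\dot a_1+\beta\dot a_2)^nE(b)$ in $K^{(2)}[\alpha^{\pm1},\beta^{\pm1}]$ for every $n$. The prime $\alpha+\beta$ does not divide $\alpha\dot a_1+\beta\dot a_2$. Hence $E=0$, and $C(r)=0$ by Lemma~\ref{lem:cob}.

The residue of $\delta_r(a)$ at $\beta=0$ is $-\alpha a_1\nabla_1r^{[-1]}$. It vanishes, so the symmetric element $r^{[-1]}$ is flat.

Let $s$ be any coefficient of $r$. Eq.~\eqref{eq:defr} now holds for all $a\in A$. Thus $(f_1-f_2)s\in A\ot A$ for the generators $f=\dot a$ of $R$. By the identity $(fg)_1-(fg)_2=f_1(g_1-g_2)+g_2(f_1-f_2)$, this holds for all $f\in R$, and $s$ is tame.

If $s$ is flat, then $s\in\ker\nabla\ot\ker\nabla$ by Lemma~\ref{lem:tame}. Let $V$ be the finite-dimensional space of all $(\phi\ot\id)s$, where $\phi$ is a functional on $K$ vanishing on $A$. For $f\in R$ we have $f\cdot(\phi\ot\id)s=(\phi\ot\id)(f_1s)\in V$. Since $R$ contains a transcendental element, $V=0$. So $s\in A\ot K$, and by symmetry $s\in Z\ot Z$.
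\end{proof}

\section{Solutions of the Novikov Yang-Baxter equation with spectral parameters}\label{s:ybe}

In this section, we construct the solutions in Table~\eqref{eq:table} and show that there are no others, first in power series and then over any differential field. Finally we reduce the CCYBE to the NYBE.

\subsection{NYBE: construction of solutions}

\begin{pro}\label{pro:ex}
Let $\nabla=P\partial_z+\eta$, and consider the following two cases.
\begin{enumerate}
\item\label{it:e1} $P$ is a polynomial of degree at most $3$, $\eta=P'/3$ and $\rho=1/(z_1-z_2)$.
\item\label{it:e2} $P=z$, $\eta=0$ and $\rho=(z_1+z_2)/(z_1-z_2)$.
\end{enumerate}
Then $\rho$ solves the NYBE, and Eq.~\eqref{eq:model} defines a Novikov bialgebra on $A_S$ for every $S\subseteq\bfk$.
\end{pro}

\begin{proof}
In Case~\eqref{it:e1}, the divided differences of $P$ and $P'$ are
\begin{align*}
P[z_1,z_2,z_2,z_3]&=P_1\rho_{12}^2\rho_{13}-P_3\rho_{13}\rho_{23}^2-P_2(\rho_{12}^2\rho_{23}-\rho_{12}\rho_{23}^2)-P'_2\rho_{12}\rho_{23},\\
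P'[z_1,z_2,z_3]&=P'_1\rho_{12}\rho_{13}-P'_2\rho_{12}\rho_{23}+P'_3\rho_{13}\rho_{23}.
\end{align*}
Using $\partial_{z_2}\rho=-\partial_{z_1}\rho=\rho^2$, we get
\[
N(\rho)=\tfrac13P'[z_1,z_2,z_3]-P[z_1,z_2,z_2,z_3].
\]
Both terms equal the coefficient of $z^3$ in $P$, so $N(\rho)=0$.

In Case~\eqref{it:e2}, we have $\nabla_1\rho=-\nabla_2\rho=(1-\rho^2)/2$. With $f=\rho_{12}$ and $g=\rho_{23}$, we also have $\rho_{13}=(1+fg)/(f+g)$. Hence $2N(\rho)=\rho_{13}(g^2-f^2)+(f-g)(1+fg)=0$.

In both cases, for $a\in A_S$, the function $\Delta_\rho(a)$ lies in $(z_1-z_2)^{-1}A_S\ot A_S$. Its residue on the diagonal is $a\,(Pn'+(3\eta-P')n)$, where $n=1$ or $n=2z$ is the residue of $\rho$. This is zero, so $\Delta_\rho(a)\in A_S\ot A_S$. For $P\ne0$ the Novikov algebra $A_S$ is integral, and Lemma~\ref{lem:cob} and Proposition~\ref{pro:corr} apply. The case $P=0$ is trivial.
\end{proof}

\begin{ex}
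Take $S=\emptyset$ and $P=\sum_{m=0}^3p_mz^m$. We obtain a linear four-parameter family of Novikov bialgebras on $\bfk[z]$:
\[
z^i\circ z^j=\sum_mp_m\Big(j+\frac m3\Big)z^{i+j+m-1},\qquad
\Delta(z^n)=\sum_mp_m\sum_{\substack{i,j\ge0\\ i+j=n+m-2}}\Big(\frac m3-j-1\Big)z^i\ot z^j .
\]
The deformation family on the polynomial algebra given in~\cite{HBG3} is the line $P=1-q$.
\end{ex}

\begin{rmk}\label{rk:mob}
Case~\eqref{it:e1} is projectively covariant. Let $z=(a\tilde z+b)/j$ with $j=c\tilde z+e$ and $ae-bc=1$. Then $\partial_z=j^2\partial_{\tilde z}$ and $z_1-z_2=(\tilde z_1-\tilde z_2)/(j_1j_2)$. So the rescaling by $j$ gives the same pair $(\nabla,\rho)$ for the coordinate $\tilde z$ and the polynomial $j^3P(z)$. A constant rescaling multiplies $P$ and $\rho$ by scalars. Thus $P$ behaves as a binary cubic. According to the number of its distinct roots, a nonzero $P$ can be brought to $1$, $z$ or $z^2-z$.
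\end{rmk}

\subsection{NYBE: formal and meromorphic solutions}
For $\nabla=\partial_x$, the NYBE is
\begin{equation}\label{eq:fun}
r(x,v)\big(\partial_xr(x,y)+\partial_vr(y,v)\big)+\partial_y\big(r(x,y)r(y,v)\big)=0.
\end{equation}
For $P=1+p_2z^2+p_3z^3$, define $z\in x\bfk[[x]]$ and $w\in1+x\bfk[[x]]$ by $z'=w^2$ and $w^3=P(z)$. Put
\[
r_P(x,y):=\frac{w(x)w(y)}{z(x)-z(y)}.
\]
Since $w'=P'(z)/3$, the rescaling by $w$ turns $(\partial_x,r_P)$ into Case~\eqref{it:e1} of Proposition~\ref{pro:ex}. Similarly, the substitution $z=e^{2\kappa x}$ turns $\coth\kappa(x-y)$ into Case~\eqref{it:e2}, up to a constant rescaling. So both solve Eq.~\eqref{eq:fun}.

\begin{thm}\label{thm:formal}
Every antisymmetric solution $r\in\bfk[[x,y]][(x-y)^{-1}]$ of Eq.~\eqref{eq:fun} is a scalar multiple of some $r_P$, or of $\coth\kappa(x-y)$ with $\kappa\in\bfk^\times$.
\end{thm}

\begin{proof}
Let $r\ne0$. Put $\ep=x-y$, $G=r(x,y)$, $F=r(y,v)$ and $\tilde F=r(x,v)=F+\ep F_y+\cdots$. In this proof, letter subscripts denote partial derivatives. Eq.~\eqref{eq:fun} reads
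\begin{equation}\label{eq:exp}
(G_x+G_y)F+GF_y+G_x(\tilde F-F)+\tilde FF_v=0.
\end{equation}
We expand it in $\ep$, with coefficients in $\bfk[[y,v]][(y-v)^{-1}]$.

Write $G=c(y)\ep^{-n}+\cdots$ with $c\ne0$. By antisymmetry, $n$ is odd. If $n<0$, the constant term of Eq.~\eqref{eq:exp} is $FF_v=0$. Then $r$ is constant and hence zero, a contradiction. So $n\ge1$, and the coefficient of $\ep^{-n}$ gives $c'F=(n-1)cF_y$. Comparing the orders of the poles along $y=v$, we get $n=1$ and $c'=0$. After multiplying $r$ by a scalar, antisymmetry gives
\[
r=\ep^{-1}+\sum_{m\ge0}s_m(u)\ep^{2m+1},\qquad u:=\frac{x+y}2,\qquad \sigma:=s_0 .
\]

The constant term of Eq.~\eqref{eq:exp} is now $F_{yy}=2FF_v$. Together with its flip, this gives
\begin{equation}\label{eq:pde}
r_{xx}=2rr_y,\qquad r_{yy}=-2rr_x .
\end{equation}
In the coordinates $(u,\ep)$, the sum of these equations is $r_{uu}+4r_{\ep\ep}+4(r^2)_\ep=0$. That is,
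\begin{equation}\label{eq:rec}
s_{m-1}''+8m(2m+3)s_m+8m\sum_{i+j=m-1}s_is_j=0,\qquad m\ge1 .
\end{equation}
Hence \emph{$r$ is determined by $\sigma$}, and $s_1=-(\sigma''+8\sigma^2)/40$.

The coefficient of $\ep$ in Eq.~\eqref{eq:exp} is $\sigma'(y)F+2\sigma(y)F_y-\frac16F_{yyy}+F_yF_v=0$. Substituting $F_{yyy}=2F_yF_v+2FF_{yv}$, we obtain
\[
\sigma'(y)F+2\sigma(y)F_y=\tfrac13(FF_{yv}-2F_yF_v).
\]
The right hand side is symmetric in $y$ and $v$. So the left hand side is symmetric too, which means
\[
\Big(\sigma(x)\partial_x+\sigma(y)\partial_y+\frac{\sigma'(x)+\sigma'(y)}2\Big)r=0 .
\]
In the coordinates $(u,\ep)$, the coefficients of $\ep$ and $\ep^3$ in this equation are
\[
3\sigma\sigma'+\frac{\sigma'''}{12}=0,\qquad
\sigma s_1'+4\sigma's_1+\frac{\sigma'\sigma''}8+\frac{\sigma\sigma'''}6+\frac{\sigma^{(5)}}{480}=0.
\]
The first gives $s_1'=\sigma\sigma'/2$ and $\sigma^{(5)}=-108\sigma'\sigma''+1296\sigma^2\sigma'$. The second then becomes
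\[
\sigma'\,(\sigma''+18\sigma^2)=0 .
\]

If $\sigma$ is a nonzero constant, choose $\kappa$ with $\kappa^2=3\sigma$. The solution $\kappa\coth\kappa\ep$ has the same $\sigma$, so it equals $r$.

Otherwise $\sigma''=-18\sigma^2$. For $r_P$, the corresponding series $\sigma_P$ is $\frac1{12}$ times the Schwarzian derivative of $z$. From $z'=1+\frac23p_2x^2+\frac23p_3x^3+\cdots$ we find $\sigma_P(0)=p_2/9$ and $\sigma_P'(0)=p_3/3$. If $p_3\neq0$, then $\sigma_P$ is not constant, so $\sigma_P''=-18\sigma_P^2$. The coefficients of $\sigma_P$ are polynomials in $p_2,p_3$, so this equation holds for all $P$. Taking $p_2=9\sigma(0)$ and $p_3=3\sigma'(0)$, we get $\sigma_P=\sigma$ and hence $r=r_P$.
\end{proof}

\begin{cor}\label{cor:mero}
Let $U\subseteq\mathbb C$ be a nonempty connected open set. The nonzero antisymmetric meromorphic solutions of Eq.~\eqref{eq:fun} on $U\times U$ are exactly the functions $c\,r(ax+b,ay+b)$, where $ac\ne0$ and $r$ is one of the four functions in Eq.~\eqref{eq:four}.
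\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:formal} at a point of the diagonal that lies on no other polar component. In the case of $r_P$, the series $z$ converges. By Remark~\ref{rk:mob}, after a M\"obius transformation of $z$, the function $z'^3$ is a nonzero multiple of $1$, $z^2$ or $(z^2+1)^2$, and the solution is still a multiple of $\sqrt{z'(x)z'(y)}/(z(x)-z(y))$. Up to an affine change of $x$, the nonconstant solutions of these three equations are $z=x$, $z=x^3$ and $z=\wp'(x)$. Since $\wp''=6\wp^2$, they give the first three functions in Eq.~\eqref{eq:four}. The converse follows from Proposition~\ref{pro:ex} by the same substitutions.
\end{proof}

\begin{rmk}
For functions of $x-y$, Eq.~\eqref{eq:fun} is a special case of the addition equations solved by Braden and Buchstaber~\cite{BB}. Up to signs and scaling, System~\eqref{eq:pde} and the kernels $r_P$ also appear in projective differential geometry, in connection with the Roman surface of Steiner~\cite{Fe}. A related functional equation with a singularity on the diagonal was studied by Odesskii and Sokolov~\cite{OS}.
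\end{rmk}

\subsection{NYBE: solutions over a differential field}
Suppose that $K=\bfk(z)$ and $d\neq0$. We regard $a\in K$ as the rational vector field $a\,d$ on $\mathbb P^1$. A point $o$ is called {\bf nonsingular} if $\dot a$ is regular at $o$ for every vector field $a$ regular at $o$. Since $\nabla(fa)=f\dot a+a\,d(f)$, it suffices to check this on one vector field that is regular and nonzero at $o$.

For the operators in Table~\eqref{eq:table}, the vector fields $\partial_z$ and $z^2\partial_z$ have
\begin{equation}\label{eq:conn}
\dot a=\frac{\eta-P'}P\qquad\text{and}\qquad \dot a=2z+z^2\,\frac{\eta-P'}P
\end{equation}
respectively. Hence the singular points are exactly $\infty$ and the zeros of $P$. Moreover, $\ker\nabla=\bfk$ in types I and IV, and $\ker\nabla=0$ in types II and III. These two invariants distinguish the four types.

\begin{thm}\label{thm:field}
Let $K\supseteq\bfk$ be any field with an operator $\nabla=d+\xi\ne0$. Let $r\in K^{(2)}$ be a tame antisymmetric solution of the NYBE that is not flat. Then $K=\bfk(z)$ and, after a rescaling, $\nabla=P\partial_z+\eta$ and $r\in\bfk^\times\rho$ for exactly one row of Table~\eqref{eq:table}. Any two such solutions for the same $(K,\nabla)$ are proportional.
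\end{thm}

\begin{proof}
Suppose that $r\in K\ot K$, and multiply the first two tensor factors in $N(r)=0$. The antisymmetric tensors $r$ and $(\nabla_1+\nabla_2)r$ have product zero. What remains is $r\nabla_2r=0$, so $r$ is flat, a contradiction. By Lemma~\ref{lem:tame}\,\eqref{it:t1}, $K$ therefore has transcendence degree one.

Suppose that $d=0$, and rescale so that $\xi=1$. With $(f,g,h)=(r_{12},r_{23},r_{31})$, the NYBE is $3fg=fg+gh+hf$. Its cyclic permutations give $f=g=h$. Then $r$ is constant and hence zero. So $d\ne0$.

Choose a finitely generated subfield $K_0$ such that $r\in K_0^{(2)}$ and $K_0$ contains $\xi$, $t$ and $d(t)$ for some $t\notin\bfk$. It is preserved by $d$, and it is the function field of a smooth projective curve $Y$. Choose $o\in Y$ such that $\xi$ is regular at $o$, the vector field $d$ is regular and nonzero at $o$, and no polar component of $r$ other than the diagonal passes through $(o,o)$. The completed local ring at $o$ contains a unit $h$ with $\nabla h=0$ and a uniformizer $x$ with $h\,d(x)=1$. The rescaling by $h$ turns $\nabla$ into $\partial_x$. It turns $r$ into a nonzero solution $\bar r\in\bfk[[x,y]][(x-y)^{-1}]$ of Eq.~\eqref{eq:fun}.

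The expansion of $r$ in the second variable at $o$ has coefficients in $K_0$. So $h(x)\bar r\in K_0[[y]]$. This property is preserved if we multiply by a unit of $\bfk[[y]]$ or change the uniformizer $y$. By Theorem~\ref{thm:formal}, there are two cases.

If $\bar r=c\,r_P$, expand $\bar r/w(y)$ in powers of $z(y)$. We get $hw/z^n\in K_0$ for all $n\ge1$, so $z$ and $hw$ lie in $K_0$. The rescaling by $hw$ gives Case~\eqref{it:e1} of Proposition~\ref{pro:ex}.

If $\bar r=c\coth\kappa(x-y)$, put $z=e^{2\kappa x}$ and expand in powers of $z(y)-1$. We get $hz/(z-1)^n\in K_0$ for all $n\ge2$, so $z$ and $h$ lie in $K_0$. The rescaling by $h/(2\kappa)$ gives Case~\eqref{it:e2}.

In both cases $K=\bfk(z)$ by Lemma~\ref{lem:tame}\,\eqref{it:t3}. Remark~\ref{rk:mob} then brings us to a row of the table, and we have seen that $(K,\nabla)$ determines the row.

Finally, consider a second solution, with coordinate $\tilde z$. In types I--III, rewrite it in the coordinate $z$ by Remark~\ref{rk:mob}. In terms of vector fields, each of the two solutions is then a multiple of $P\partial_z\ot P\partial_z/(z_1-z_2)$ for some polynomial $P$. By Eq.~\eqref{eq:conn}, $\nabla$ determines $P'/P$, and hence $P$ up to a scalar. In type IV, the singular points force $\tilde z=\kappa z^{\pm1}$, which changes $z\partial_z$ and $\rho$ only by signs.
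\end{proof}

\subsection{CCYBE via NYBE}

\begin{pro}\label{pro:red}
Let $r$ be an $r$-matrix that solves the CCYBE, with $r^{[-1]}$ flat. Then $r^{[n]}$ is flat for every $n\ne0$, and $r^{[0]}$ solves the NYBE.
\end{pro}

\begin{proof}
Suppose that some coefficient of positive degree is not flat. Let $s=r^{[M]}$ be the highest such coefficient, and let $p=r^{[n]}$ be the highest nonzero coefficient. Then $n\ge M\ge1$. Since $\tau s=\pm s$, we have $\nabla_2s\ne0$. The component of degree $n+M+1$ of the CCYBE is $G_1+G_2+G_3=0$, where, for $(i,j,l)$ in cyclic order,
\[
G_i=(\la_j\la_l)^M\big(p_{li}\nabla_is_{ji}\,\la_l^{\,n+1-M}-p_{ji}\nabla_is_{li}\,\la_j^{\,n+1-M}\big).
\]
Both $G_j$ and $G_l$ are divisible by $\la_i^M=(-\la_j-\la_l)^M$. Hence so is the second factor of $G_i$. This factor is a binomial with nonzero coefficients, so it has no repeated roots. Therefore $M=1$, and putting $\la_j=-\la_l$ gives
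\[
\frac{\nabla_is_{ji}}{p_{ji}}=(-1)^n\frac{\nabla_is_{li}}{p_{li}} .
\]
It follows that $\nabla_2s=w_2p$ for some $w\in K^\times$, and that $n$ is even. In particular $\tau p=-p$, and
\[
G_i=w_ip_{ji}p_{li}\,\la_j\la_l(\la_l^n-\la_j^n).
\]
At $(\la_1,\la_2,\la_3)=(1,1,-2)$, the equation $\sum G_i=0$ gives $w_1p_{21}p_{31}=w_2p_{32}p_{12}$. That is, $w_1p_{31}=-w_2p_{32}$. So $w_1p_{31}=f_3$ for some $f\in K$, and exchanging the factors $1,2$ gives $f=-f$. Thus $p=0$, a contradiction.

So all $r^{[n]}$ with $n\ne0$ are flat. The component of degree one of $C(r)$ is then $C(r^{[0]})$, which completes the proof.
\end{proof}

\section{Classification of Novikov bialgebras and Lie conformal bialgebras}\label{s:class}

We now combine the previous sections to obtain the classification. We then compare it with the construction from differential ASI bialgebras, and apply the same method to $gc_1$.

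\subsection{The classification}
For an integral Novikov algebra $A$, let $\calz$ be the space of $r$-matrices with all coefficients in $Z\ot Z$. Every $p\in\calz$ solves the CCYBE and defines a Lie conformal bialgebra structure
\[
\delta_p(a)=\beta\,(R_a\ot\id)p(-\beta)+\alpha\,(\id\ot R_a)p(\alpha).
\]
We call these structures {\bf abelian}. For $A^X_S$, the space $\calz$ is zero in types II and III. In types I and IV it consists of the odd elements of $\la^{-1}\bfk[\la]$.

\begin{thm}\label{thm:int}
Let $A$ be an integral Novikov algebra and let $\delta$ be a Lie conformal bialgebra structure on $\mathcal L(A)$ that is not abelian. Then, after a rescaling, $(K,\nabla)=(\bfk(z),P\partial_z+\eta)$ is of one of the types I--IV, and $\delta=c\,\delta_\rho+\delta_p$ with $c\in\bfk^\times$ and $p\in\calz$.
\end{thm}

\begin{proof}
By Propositions~\ref{pro:cob} and~\ref{pro:red}, we have $\delta=\delta_r$, where $r-r^{[0]}\in\calz$ and $r^{[0]}$ is a tame solution of the NYBE. If $r^{[0]}$ were flat, then $r$ would lie in $\calz$. So Theorem~\ref{thm:field} applies.
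\end{proof}

\begin{thm}\label{thm:main}
The Novikov algebras $A^X_S$ are simple, and algebras of different types are not isomorphic. Let $A$ be any simple Novikov algebra with $\dim A>1$.
\begin{enumerate}
\item\label{it:m1} Suppose that $A=A^X_S$. The Novikov bialgebra structures on $A$ are exactly the maps $c\,\Delta_\rho$ with $c\in\bfk$. The Lie conformal bialgebra structures on $\mathcal L(A)$ are exactly the maps $c\,\delta_\rho+\delta_p$ with $c\in\bfk$ and $p\in\calz$.
\item\label{it:m2} Suppose that $A$ is not isomorphic to any $A^X_S$. The Novikov bialgebra structures on $A$ are exactly the maps $a\mapsto(\id\ot R_a)p$ with $p\in Z\ot Z$ antisymmetric, and they are all zero if $A$ is central. The Lie conformal bialgebra structures on $\mathcal L(A)$ are exactly the abelian ones.
\end{enumerate}
\end{thm}

The remaining simple algebra $A=\bfk$ has only the zero Novikov bialgebra structure, by Eq.~\eqref{eq:b1}.

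\begin{proof}
Let $I\ne0$ be an ideal of $A^X_S$. If $\nabla I=0$, then $0=\nabla(e\circ b)=e\,d(\dot b)$ for all $e\in I$ and $b\in A_S$, which is false. So $I_0:=A_S\nabla I$ is a nonzero ideal of the ring $A_S$. It is contained in $I$, and $\nabla I_0\subseteq\nabla I\subseteq I_0$. As $P$ is invertible in $A_S$, the ideal $I_0$ is preserved by $\partial_z$ and therefore contains $1$. Thus $A^X_S$ is simple. Its ring $R\subseteq A_S$ contains $A_S\,d(R)\neq0$, so its field $K$ is $\bfk(z)$. Hence its type is an invariant.

Now let $A$ be simple, and suppose that $\mathcal L(A)$ has a non-abelian structure. By Lemma~\ref{lem:simple} and Theorem~\ref{thm:int}, we may assume that $(K,\nabla)$ is of type $X$. We show that $A=A^X_S$ for some $S$.

The ring $R$ contains a finitely generated subalgebra $B$ with field of fractions $\bfk(z)$. So $R$ is Noetherian by the Krull-Akizuki theorem. By Lemma~\ref{lem:simple}, $(R^+)^2=R^+$. Hence $R^+=R$, and the only stable ideals are $0$ and $R$. Let $\tilde B$ be the normalization of $B$. The ring $R\tilde B$ is finite over $R$, and it is normal, being an overring of a Dedekind domain. So it is the normalization of $R$. By Seidenberg's theorem~\cite{Se}, a derivation of a Noetherian domain containing $\mathbb Q$ preserves its normalization. Therefore the conductor is a nonzero stable ideal, and $R$ is normal.

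Let $U\subseteq\mathbb P^1$ be the set of points at which all elements of $R$ are regular. Then $R=\bigcap_{o\in U}\mathcal O_o$, and each such $\mathcal O_o$ is a localization of $R$. Let $o\in U$. Every vector field $D_a$, $a\in A$, preserves $\mathcal O_o$ and so is regular at $o$. The elements $D_a(f)$, $f\in R$, generate a nonzero stable ideal, which must be $R$. So some $D_a$ does not vanish at $o$. Since $\dot a\in R$, the point $o$ is nonsingular. Consequently $U=\bfk\setminus S$ for a set $S$ containing the zeros of $P$, and $R=A_S$. For $a\in A$ we have $aP=D_a(z)\in R$, so $A$ is an ideal of $R$. It contains all $D_a(f)=aPf'$, and hence $A=A_S$.

Next we check that $c\rho+p$ solves the CCYBE on $A^X_S$. We may assume that the type is I or IV. Then $(\nabla_1+\nabla_2)\rho=0$, so
\[
C(c\rho+p)=c^2C(\rho)+c\cyc\la_3\,p(\la_3)(\nabla_1+\nabla_2)\rho_{21}=0 .
\]
Together with Theorem~\ref{thm:int} and the uniqueness in Theorem~\ref{thm:field}, this proves both statements on $\mathcal L(A)$.

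By Proposition~\ref{pro:corr} and Eq.~\eqref{eq:defr}, Novikov bialgebra structures correspond to those $r$-matrices in the list that do not depend on $\la$. This gives the statements on $A$, since $\dim Z\le1$ for $A^X_S$.

Finally, let $e,\tilde e\in Z$ be nonzero. Then $f=\tilde e/e\in K$ satisfies $d(f)=0$. So $\{a\in A\mid fa\in A\}$ is a nonzero ideal, and multiplication by $f$ lies in the centroid. Hence $\dim Z\le1$ if $A$ is central.
\end{proof}

\begin{ex}
For $\eta\in\bfk$, the product $z^m\circ z^n=(n+\eta)z^{m+n}$ makes $\bfk[z^{\pm1}]$ a simple Novikov algebra whose commutator algebra is the Witt algebra. By Eq.~\eqref{eq:conn}, its singular points are $0$ unless $\eta=1$, and $\infty$ unless $\eta=-1$. The substitution $z\mapsto z^{-1}$ changes the sign of $\eta$, up to rescaling. So a nonzero bialgebra structure exists exactly for $\eta=\pm1$ (type I), $\eta=\pm\frac13$ (type II) and $\eta=0$ (type IV).
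\end{ex}

\subsection{Comparison with differential ASI bialgebras}
A {\bf commutative and cocommutative differential ASI bialgebra}~\cite{LLB,HBG3} consists of a commutative associative algebra $(A,\cdot)$, a cocommutative coassociative coproduct $\theta$, a derivation $D$ and a coderivation $Q$ such that
\[
\theta(ab)=a_2\theta(b)+b_1\theta(a),\qquad Q(ab)=Q(a)b-aD(b),\qquad (D_1-Q_2)\theta=\theta D.
\]
Following~\cite{HBG3}, for $q\in\bfk$ it induces $a\circ_qb:=a(D+qQ)b$ and $\Delta_q:=(Q+qD)_2\theta$.

\begin{thm}\label{thm:asi}
Let $c\ne0$. The Novikov bialgebra $(A^X_S,c\Delta_\rho)$ is isomorphic to an induced triple $(A,\circ_q,\Delta_q)$ if and only if $X$ is I or II. If $X$ is II, then necessarily $q=-\frac12$.
\end{thm}

\begin{proof}
Suppose that it is induced. Every element of $R^+$ is a multiplication operator of $(A,\cdot)$, and $R^+=R$ by the proof of Theorem~\ref{thm:main}. So $(A,\cdot)$ has a unit. Taking it as the basis vector identifies $(A,\cdot)$ with $R$. With $\varphi:=Q(1)$, we have $Q=\varphi-D$ and $\nabla=(1-q)D+q\varphi$. In particular $(1-q)D\ne0$.

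Commutativity gives $(a_1-a_2)\theta(b)=(b_1-b_2)\theta(a)$. So $\theta(a)=(a_1-a_2)s$ for a nonzero tame antisymmetric $s\in K^{(2)}$. Coassociativity becomes $s_{12}^{-1}+s_{23}^{-1}=s_{13}^{-1}$. Specializing the third variable, we get $s=1/(f_1-f_2)$ for some $f\in K$, and $K=\bfk(f)$ by Lemma~\ref{lem:tame}.

The condition $(D_1-Q_2)\theta=\theta D$ becomes $(D_1+D_2)s=\varphi_2s$. Applying $\tau$ shows that $\varphi\in\bfk$, and then $D(f)+\varphi f\in\bfk$. It also follows that
\[
(\Delta_q+\tau\Delta_q)(a)=(1+2q)\varphi\,\theta(a)-\theta(\dot a).
\]
Write $\Delta_q=\Delta_r$. The left hand side is $(\dot a_2-\dot a_1)r$, so
\[
(\dot a_1-\dot a_2)(s-r)=(1+2q)\varphi\,(a_1-a_2)s,\qquad a\in A.
\]
If $(1+2q)\varphi\ne0$, then the ratio $(D(a)_1-D(a)_2)/(a_1-a_2)$ is the same for all $a\notin\bfk$. Comparing $a$ with $a^2$ gives $D(a)_1+D(a)_2=0$, so $D=0$, a contradiction. Hence $\varphi=0$ or $q=-\frac12$.

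If $\varphi=0$, then $\nabla$ is a multiple of $\partial_f$ and the type is I. If $\varphi\ne0$, then $q=-\frac12$. After translating $f$ we have $\nabla=-\frac32\varphi(f\partial_f+\frac13)$, and the type is II.

Conversely, for $P=1$ or $P=z$, put
\[
\theta(a)=c\,\frac{a_1-a_2}{z_1-z_2},\qquad D=\tfrac23P\partial_z,\qquad \varphi=-\tfrac23P',\qquad Q=\varphi-D
\]
on $A_S$. Then $(D_1+D_2)\rho=\varphi\rho$. This identity gives $(D_1-Q_2)\theta=\theta D$, $(Q_1+Q_2)\theta=\theta Q$ and $\Delta_{-1/2}=c\Delta_\rho$. Also $D-\frac12Q=\nabla$, and the remaining axioms follow from the formulas above.
\end{proof}

\subsection{Lie conformal bialgebra structures on $gc_1$}
The general Lie conformal algebra $gc_1$~\cite{Ka} can be realized as $\bfk[\partial]\ot\bfk[x]$ with
\[
[a_\la b]=a\big(x-\tfrac\mu2\big)b\big(x+\tfrac\la2\big)-a\big(x+\tfrac\mu2\big)b\big(x-\tfrac\la2\big),\qquad \mu=-\la-\partial .
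\]
The leading term of this bracket is that of $\mathcal L(A^{\rm I}_\emptyset)$. Write $\bfk[x]^{\ot2}=\bfk[x,y]$ and $\nu=\alpha+\beta$. The coboundary of an $r$-matrix $r(x,y;\la)$ is now
\[
\delta^*_r(a):=\sum_\pm\pm\Big(a\big(x\pm\tfrac\beta2\big)\,r\big(x\pm\tfrac\nu2,y;-\beta\big)+a\big(y\pm\tfrac\alpha2\big)\,r\big(x,y\pm\tfrac\nu2;\alpha\big)\Big).
\]
For $\rho=1/(x-y)$, this is the conformal form of the Lie bialgebra structure on differential operators studied by Khesin and Zakharevich~\cite{KZ}. We show that it is essentially the only one.

\begin{thm}\label{thm:gc}
The Lie conformal bialgebra structures on $gc_1$ are exactly the maps $\delta^*_r$ with $r=c\rho+p(\la)$, where $c\in\bfk$ and $p\in\la^{-1}\bfk[\la]$ is odd.
\end{thm}

\begin{proof}
In the proof of Lemma~\ref{lem:cob}, take $K=\bfk(x)$ and $\mathbf x=(x_1,x_2,x_3)$. Replace the Poisson bracket by the commutator of the associative product
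\[
fe^{\gamma\cdot t}*ge^{\gamma'\cdot t}=f(\mathbf x-\gamma'/2)\,g(\mathbf x+\gamma/2)\,e^{(\gamma+\gamma')\cdot t}.
\]
That proof uses only the Jacobi identity and the fact that elements in disjoint tensor factors commute. So $\delta^*_r$ is a cocycle. Let $C^*(r)$ be the coefficient function of $\cyc[\hat r_{12},\hat r_{23}]$. If $\delta^*_r$ is polynomial, then it satisfies the co-Jacobi identity if and only if $C^*(r)=0$. For the necessity, note that $J(x^2)=-2(\sum\la_ix_i)C^*(r)$ when $\sum\la_i=0$.

Let $\delta$ be a bialgebra structure. Define $r$ by $\delta(x^2)(\alpha,-\alpha)=2\alpha(y-x)r(\alpha)$. The cocycle $E=\delta-\delta^*_r$ takes values in the localization of $\bfk[x,y,\alpha,\beta]$ at $\alpha$, $\beta$ and $x-y\pm\nu/2$. Also $E(x^2)$ vanishes at $\nu=0$. The cocycle identity for $a=x^2$ and $\la=0$ gives $\nu E(xb)=(\alpha x+\beta y)E(b)$. As in Proposition~\ref{pro:cob}, $E(b)$ is divisible by every power of $\nu$. So $\delta=\delta^*_r$ and $C^*(r)=0$.

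Since $\delta^*_r(1)$ has no pole at $\beta=0$, the coefficient $r^{[-1]}$ is constant. Decompose $r\neq0$ into homogeneous components in $(x,y)$. Their degrees are at least $-1$. Let $\bar r$ be the top component, of degree $m$. By Taylor's formula, the component of degree $2m-1$ of $C^*(r)$ is $C(\bar r)$ for $\nabla=\partial_x$. The coefficients of $\bar r$ are tame. So Proposition~\ref{pro:red}, Lemma~\ref{lem:tame} and Theorem~\ref{thm:field} give $\bar r\in\bfk\rho+\la^{-1}\bfk[\la]$. Hence $r=c(\la)\rho+p(\la)$ with $p$ odd. Finally,
\[
\delta^*_r(1)=\big(c(-\beta)-c(\alpha)\big)\Big(\frac1{x-y+\nu/2}-\frac1{x-y-\nu/2}\Big)
\]
is a polynomial only if $c$ is constant.

Conversely, $\delta^*_p(a)$ is a polynomial, and so is
\[
\delta^*_\rho(a)=\sum_\pm\pm\frac{a(x\pm\beta/2)-a(y\mp\alpha/2)}{x-y\pm\nu/2}.
\]
Put $u_1^\pm=x_3-x_2\pm\la_1/2$, and define $u_2^\pm,u_3^\pm$ cyclically. Then
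\[
C^*(\rho)=\cyc\Big(\frac1{u_2^+u_3^+}-\frac1{u_2^-u_3^-}\Big)=0,
\]
because $u_1^\pm+u_2^\pm+u_3^\pm=0$. Clearly $C^*(p)=0$. The mixed terms come from $\cyc[\hat\rho_{12},\hat p_{13}+\hat p_{23}]$, and they vanish because $\delta^*_\rho(1)=0$. This completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} R. Abedin, Classification of $D$-bialgebra structures on power series algebras, arXiv:2301.13022.

\bibitem{AMSZ} R. Abedin, S. Maximov, A. Stolin and E. Zelmanov, Topological Lie bialgebra structures and their classification over $\mathfrak g[[x]]$, arXiv:2203.01105.

\bibitem{BN} A. A. Balinskii and S. P. Novikov, Poisson brackets of hydrodynamic type, Frobenius algebras and Lie algebras, {\em Soviet Math. Dokl.} 32 (1985), 228--231.

\bibitem{BD} A. A. Belavin and V. G. Drinfeld, Solutions of the classical Yang-Baxter equation for simple Lie algebras, {\em Funct. Anal. Appl.} 16 (1982), 159--180.

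\bibitem{BB} H. W. Braden and V. M. Buchstaber, The general analytic solution of a functional equation of addition type, arXiv:funct-an/9508002.

\bibitem{Fe} E. V. Ferapontov, Stationary Veselov-Novikov equation and isothermally asymptotic surfaces in projective differential geometry, {\em Differential Geom. Appl.} 11 (1999), 117--128.

\bibitem{GD} I. M. Gelfand and I. Ya. Dorfman, Hamiltonian operators and algebraic structures related to them, {\em Funct. Anal. Appl.} 13 (1979), 248--262.

\bibitem{HBG1} Y. Hong, C. Bai and L. Guo, Infinite-dimensional Lie bialgebras via affinization of Novikov bialgebras and Koszul duality, {\em Comm. Math. Phys.} 401 (2023), 2011--2049.

\bibitem{HBG2} Y. Hong, C. Bai and L. Guo, A bialgebra theory of Gel'fand-Dorfman algebras with applications to Lie conformal bialgebras, arXiv:2401.13608.

\bibitem{HBG3} Y. Hong, C. Bai and L. Guo, Deformation families of Novikov bialgebras via differential antisymmetric infinitesimal bialgebras, arXiv:2402.16155.

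\bibitem{Ka} V. Kac, {\em Vertex Algebras for Beginners}, 2nd ed., Amer. Math. Soc., 1998.

\bibitem{KZ} B. Khesin and I. Zakharevich, Poisson-Lie group of pseudodifferential symbols, {\em Comm. Math. Phys.} 171 (1995), 475--530.

\bibitem{Li} J. Liberati, On conformal bialgebras, {\em J. Algebra} 319 (2008), 2295--2318.

\bibitem{LLB} Y. Lin, X. Liu and C. Bai, Differential antisymmetric infinitesimal bialgebras, coherent derivations and Poisson bialgebras, {\em SIGMA} 19 (2023), 018.

\bibitem{MSZ} F. Montaner, A. Stolin and E. Zelmanov, Classification of Lie bialgebras over current algebras, {\em Selecta Math.} 16 (2010), 935--962.

\bibitem{OS} A. Odesskii and V. Sokolov, On (2+1)-dimensional hydrodynamic type systems possessing pseudopotential with movable singularities, arXiv:math-ph/0702026.

\bibitem{Os} J. M. Osborn, Infinite-dimensional Novikov algebras of characteristic 0, {\em J. Algebra} 167 (1994), 146--167.

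\bibitem{Po} E. C. Posner, Differentiably simple rings, {\em Proc. Amer. Math. Soc.} 11 (1960), 337--343.

\bibitem{Se} A. Seidenberg, Derivations and integral closure, {\em Pacific J. Math.} 16 (1966), 167--173.

\bibitem{X2} X. Xu, On simple Novikov algebras and their irreducible modules, {\em J. Algebra} 185 (1996), 905--934.

\bibitem{X1} X. Xu, Quadratic conformal superalgebras, {\em J. Algebra} 231 (2000), 1--38.

\bibitem{X3} X. Xu, Classification of simple Novikov algebras and their irreducible modules of characteristic 0, {\em J. Algebra} 246 (2001), 673--707.

\bibitem{Ze} E. I. Zelmanov, On a class of local translation invariant Lie algebras, {\em Soviet Math. Dokl.} 35 (1987), 216--218.

\bibitem{ZZ} V. N. Zhelyabin and A. S. Zakharov, On finite-dimensional simple Novikov algebras of characteristic $p$, {\em Sib. Math. J.} 65 (2024), 680--687.

\end{thebibliography}

\end{document}
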